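\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}

\begin{document}
\title[Variational estimates for subadditive processes]{Variational estimates for subadditive processes and the Shannon--McMillan--Breiman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove jump and $r$-variation inequalities, $r>2$, for the multiparameter subadditive ergodic theorem and for the Shannon--McMillan--Breiman theorem on $\Z^d$ and on all groups of polynomial growth.
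We obtain weak type $(1,1)$, $L^p$, and exponential bounds, the last with a rate of optimal order in the size of the jumps.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma$ be an infinite finitely generated group of polynomial growth, for instance $\Z^d$.
Fix a finite symmetric generating set and write $B_s$ for the ball of radius $s$ around the identity.
The $s$-boundary of $U\subset\Gamma$ is
\[
\partial_sU:=B_sUB_s\cap B_s(\Gamma\setminus U)B_s.
\]
A strictly increasing sequence $(U_n)_{n\geq1}$ of subsets of $\Gamma$ is \emph{regular} if there are $C,\delta>0$ and radii $1\leq\rho_1\leq\rho_2\leq\dots$ such that
\begin{equation}
\label{eq:regular}
U_n\subset B_{\rho_n},\quad
|B_{\rho_n}|\leq C|U_n|,\quad
|\partial_sU_n|\leq C(s/\rho_n)^\delta|U_n|\quad\text{for }1\leq s\leq\rho_n.
\end{equation}
The cubes $[0,n)^d\cap\Z^d$ form a regular sequence, and so do the balls $B_n$ in every $\Gamma$ (Lemma~\ref{lem:balls}).
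We fix a regular sequence and a measure-preserving action $(T_g)_{g\in\Gamma}$, $T_{gh}=T_gT_h$, on a probability space $(\Omega,\mu)$.

A \emph{packing} of a set is a family of disjoint translates $U_{n_i}g_i$ contained in it.
A sequence of measurable functions $f_n:\Omega\to[0,\infty)$ is \emph{superadditive} if
\begin{equation}
\label{eq:super}
f_n\geq\sum_if_{n_i}\circ T_{g_i}\quad\text{for every packing }(U_{n_i}g_i)_i\text{ of }U_n.
\end{equation}
Its averages, time constant, and uncentered maximal function are
\[
a_n:=\frac{f_n}{|U_n|},\qquad
\gamma:=\sup_n\int a_n,\qquad
M:=\sup_n\max_{u\in U_n}a_n\circ T_{u^{-1}}.
\]
The ergodic sums $\sum_{u\in U_n}f\circ T_u$ of a function $f\geq0$ are the additive special case.
For a measurable map $\xi$ from $\Omega$ to a countable alphabet, the \emph{information} of the sample on $U_n$ is
\[
I_n(\omega):=-\log\mu\{\omega':\xi(T_u\omega')=\xi(T_u\omega)\text{ for all }u\in U_n\}.
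\]
We let $U_0$ consist of the identity, so that $H(\xi)=\int I_0$ is the entropy of one letter.

The fluctuations of a real sequence $b=(b_n)_{n\geq1}$ will be measured by the seminorm
\[
\|b\|_{\dot V^r}:=\sup_{n_0<\dots<n_J}\Big(\sum_{j=1}^J|b_{n_j}-b_{n_{j-1}}|^r\Big)^{1/r}
\]
and by the number of $\varepsilon$-jumps $N_\varepsilon(b)$.
The latter is the supremum of the lengths $J$ of sequences $s_1<t_1\leq s_2<\dots\leq s_J<t_J$ with $|b_{t_j}-b_{s_j}|>\varepsilon$ for every $j$.
Throughout, $\calV(b)$ stands for any one of the quantities
\[
\varepsilon\sqrt{N_\varepsilon(b)}\quad(\varepsilon>0),
\qquad
\sqrt{\tfrac{r-2}{r}}\,\|b\|_{\dot V^r}\quad(2<r<\infty).
\]
Constants may depend on $\Gamma$, its generators, and the constants in \eqref{eq:regular}.
They never depend on $\varepsilon$, $r$, or the action.

The $r$-variation was estimated for martingales by L\'epingle \cite{Lep76} and for ergodic averages by Bourgain \cite{Bou89}.
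Jump and variational inequalities in the additive case are available on $\Z$ \cite{JKRW98}, on $\Z^d$ \cite{JRW03}, and on groups of polynomial growth \cite{HL21}.
Less is known about the subadditive ergodic theorem \cite{Kin68,AK81} and the Shannon--McMillan--Breiman theorem for random fields \cite{OW83}.
Krawczak \cite{Kra85} proved an upcrossing inequality with polynomial decay for Kingman's theorem.
Hochman \cite{Hoc09} obtained exponential decay for bounded subadditive processes and for the information of finite-valued processes, and Moriakov \cite{Mor16} carried Hochman's method over to groups of polynomial growth.
These results count the crossings of one fixed interval and do not give the optimal dependence on its length.
We show that both theorems satisfy estimates of the same strength as those for martingales.

\begin{theorem}
\label{thm:super}
Let $(f_n)$ be superadditive.
\begin{enumerate}
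\item\label{super:weak} For every $\lambda>0$ we have $\mu\{\calV(a)>\lambda\}\lesssim\gamma/\lambda$.
\item\label{super:strong} For every $0<p<\infty$ we have $\|\calV(a)\|_p\lesssim_p\|M\|_p$.
\item\label{super:exp} If $a_n\leq1$ for all $n$, then $\mu\{\calV(a)>\lambda\}\lesssim e^{-c\lambda^2}$ for all $\lambda>0$, with a constant $c>0$.
\end{enumerate}
\end{theorem}

Suppose that $(X_R)$ is a stationary subadditive process indexed by the boxes in $\Z^d$, and let $U_n=[0,n)^d\cap\Z^d$.
Any packing can be completed to a partition by adding singletons, so $\sum_{u\in U_n}X_{\{u\}}-X_{U_n}$ is superadditive in the above sense.
Applying Theorem~\ref{thm:super} to this sequence and to the ergodic sums of the positive and negative parts of $X_{\{0\}}$, we get
\[
\mu\{\calV(n^{-d}X_{U_n})>\lambda\}\lesssim\lambda^{-1}\sup_nn^{-d}\|X_{U_n}\|_1.
\]
Thus the variation is finite almost everywhere under the hypotheses of the convergence theorems of Kingman and Akcoglu--Krengel.

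The information is not subadditive, but it is close enough to a subadditive process for the following to hold.

\begin{theorem}
\label{thm:smb}
Let $\iota_n:=I_n/|U_n|$ and suppose that $H(\xi)<\infty$. Then
\begin{align}
\mu\{\calV(\iota)>\lambda\}&\lesssim(1+H(\xi))/\lambda&&\text{for }\lambda>0,\label{eq:smb:weak}\\
\|\calV(\iota)\|_p&\lesssim_p1+\|I_0\|_p&&\text{for }1<p<\infty.\label{eq:smb:strong}
\end{align}
If the alphabet has $q$ letters, $2\leq q<\infty$, then for $0<\varepsilon\leq\log q$ and $k\geq1$
\begin{equation}
\label{eq:smb:exp}
\mu\{N_\varepsilon(\iota)\geq k\}\lesssim\exp\big(-ck\varepsilon^2/(\log q)^2\big).
\end{equation}
\end{theorem}

Appendix~\ref{sec:sharp} shows that, already on $\Z$, neither the range $r>2$ nor the order $k\varepsilon^2$ of the exponent can be improved in either theorem.

We adapt the comparison with a dyadic martingale from \cite{JKRW98,JRW03}.
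A superadditive set function gives rise to a dyadic supermartingale, and it differs from an additive one by an error that is controlled by the defects of additivity near the boundary.
There is no cancellation in this error.
However, it is a difference of two monotone sequences, and this allows us to bound the \emph{square} of its $2$-variation \emph{linearly} in the defects, which are summable over all scales.

We use the right-invariant word metric, whose balls are the sets $B_sx$.
The doubling property $|B_{2s}|\lesssim|B_s|$, a consequence of \cite{Bas72,Gro81}, will be used without comment.
For a function $\varphi$ on $\Gamma$ we abbreviate $\varphi[V]:=\sum_{y\in V}\varphi(y)$.
We also put $\beta_k:=|B_{4^k}|$ and $\|b\|_{V^2}:=\sup_n|b_n|+\|b\|_{\dot V^2}$.

\section{A dyadic supermartingale}
\label{sec:dyadic}
A weak form of the adjacent dyadic systems of Hyt\"onen and Kairema is enough for our purposes.
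The cell of a partition $\calQ_k$ that contains $x$ is called $Q_k(x)$.

\begin{lemma}[{cf.\ \cite{HK12}}]
\label{lem:cells}
There are $\nu\lesssim1$ sequences $(\calQ^\alpha_k)_{k\geq0}$, $1\leq\alpha\leq\nu$, of partitions of $\Gamma$ such that $\calQ^\alpha_0$ consists of singletons, $\calQ^\alpha_{k-1}$ refines $\calQ^\alpha_k$, and the cells of $\calQ^\alpha_k$ have diameter at most $8\cdot4^k$.
For every $x\in\Gamma$ and $k\geq1$ there is an $\alpha$ with $B_{4^k}x\subset Q^\alpha_k(x)$.
\end{lemma}
\begin{proof}
For each $k\geq1$ take a maximal set of points with mutual distances greater than $4^k$.
By doubling it can be colored with $\nu\lesssim1$ colors so that points of equal color are more than $6\cdot4^k$ apart.
Suppose that $\calQ^\alpha_{k-1}$ has been constructed.
Each of its cells meets at most one of the balls $B_{2\cdot4^k}z$ with $z$ of color $\alpha$.
For each such ball merge the cells that meet it, and keep the other cells.
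The resulting cells have diameter at most $4\cdot4^k+2\cdot8\cdot4^{k-1}=8\cdot4^k$.
By maximality every ball $B_{4^k}x$ lies in one of the balls $B_{2\cdot4^k}z$.
\end{proof}

From now until the end of the proof of Proposition~\ref{prop:jump}, $F$ is a function on the finite subsets of $\Gamma$ with
\begin{equation}
\label{eq:F}
0\leq F(V)\leq|V|,\qquad F(V\cup W)\geq F(V)+F(W)\quad\text{if }V\cap W=\emptyset,
\end{equation}
and $\|F\|:=\sup_VF(V)<\infty$.
In particular $F$ is monotone.
In this section and the next we fix $\alpha$ and drop it from the notation.

Let $E_k$ be the operator of averaging over the cells of $\calQ_k$, and set
\[
m_k(x):=\frac{F(Q_k(x))}{|Q_k(x)|},\qquad
d_k:=m_k-E_km_{k-1},\qquad
h_k:=m_{k-1}-E_km_{k-1},
\]
with $d_0:=m_0$ and $h_0:=0$.
By \eqref{eq:F} the \emph{defects} $d_k$ lie in $[0,1]$, and $|h_k|\leq1$.
Telescoping gives
\begin{equation}
\label{eq:doob}
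g_k:=\sum_{j\leq k}d_j=m_k+\sum_{j\leq k}h_j,
\qquad g_k[Q]=F(Q)\quad\text{for }Q\in\calQ_k.
\end{equation}
For $j\geq1$ we have
\[
E_jh_j^2=E_jm_{j-1}^2-(m_j-d_j)^2\leq E_jm_{j-1}^2-m_j^2+2d_j.
\]
Summing this over $j$ and using $m_0^2\leq d_0$, we see that the functions $w_j:=d_j+h_j^2\in[0,2]$ satisfy
\begin{equation}
\label{eq:carleson}
\sum_{j\leq k}w_j[Q]\leq3F(Q)\leq3|Q|\quad\text{for }Q\in\calQ_k,
\qquad\sum_jw_j[\Gamma]\leq3\|F\|.
\end{equation}
Such Carleson conditions are converted into moment bounds by the classical energy inequality for increasing processes, see \cite{Gar73}.

\begin{lemma}
\label{lem:energy}
Let $v_j\geq0$ be constant on the cells of $\calQ_j$, and suppose that $\sum_{j\leq k}v_j[Q]\leq\Lambda|Q|$ for all $k$ and all $Q\in\calQ_k$.
Then for every integer $p\geq1$
\[
\sum_{x\in\Gamma}\Big(\sum_jv_j(x)\Big)^p\leq p!\,\Lambda^{p-1}\sum_jv_j[\Gamma].
\]
\end{lemma}
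\begin{proof}
The left-hand side is at most $p!\sum_{j_1\geq\dots\geq j_p}(v_{j_1}\cdots v_{j_p})[\Gamma]$.
If $p>1$, then the product of the first $p-1$ factors is constant on the cells of $\calQ_{j_{p-1}}$, so the sum over $j_p$ costs at most a factor $\Lambda$.
Iterate.
\end{proof}

The next lemma follows from the usual stopping time argument for L\'epingle's inequality, cf.\ \cite{Bou89,JKRW98}.

\begin{lemma}
\label{lem:dyadic-jump}
For every $\theta>0$ and every integer $p\geq1$
\[
\sum_{x\in\Gamma}\big(\theta^2N_\theta((m_k(x))_k)\big)^p\leq C^pp!\,\|F\|.
\]
\end{lemma}
\begin{proof}
We may assume that $\theta\leq1$ and restrict to $k\leq K$.
Let $\tau_0:=K$, and let $\tau_{i+1}$ be the largest $k<\tau_i$ with $|m_k-m_{\tau_i}|>\theta/2$.
If there is no such $k$, put $\tau_{i+1}:=-1$ and stop.
Whenever $k<l$ and $|m_k-m_l|>\theta$, the interval $[k,l)$ contains some $\tau_i$ with $i\geq1$.
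Hence $\theta^2N_\theta\leq\sum_{k\geq0}v_k$, where $v_k:=\theta^21_{k\in\{\tau_1,\tau_2,\dots\}}$ is constant on the cells of $\calQ_k$.

Write $D_i:=(\tau_{i+1},\tau_i]$.
If $\tau_{i+1}\geq0$, then $m_{\tau_{i+1}}-m_{\tau_i}=\sum_{j\in D_i}(h_j-d_j)$, and therefore
\[
\theta^2\leq4\sum_{j\in D_i}d_j+16\Big(\sum_{j\in D_i}h_j\Big)^2.
\]
The function $1_{j\in D_i}$ is constant on the cells of $\calQ_j$.
Thus, for fixed $i$, the functions $1_{j\in D_i}h_j$ with $j\leq k$ are orthogonal on every $Q\in\calQ_k$.
At each point at most one of the intervals $D_i$ has $\tau_{i+1}\leq k<\tau_i$.
It follows that
\[
\sum_{j\leq k}v_j[Q]\leq|Q|+16\sum_{j\leq k}w_j[Q],
\]
where the term $|Q|$ can be omitted if $k\geq K$.
Now apply \eqref{eq:carleson} and Lemma~\ref{lem:energy}.
\end{proof}

For $V\subset\Gamma$ let $C_j(V)$ be the union of the cells of $\calQ_j$ that meet both $V$ and $\Gamma\setminus V$.
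The following approximation by an additive function takes the place of Kingman's decomposition \cite{Kin68}.

\begin{lemma}
\label{lem:sandwich}
If $V\subset P\in\calQ_k$, then $|F(V)-g_k[V]|\leq\sum_{j=1}^kd_j[C_j(V)]$.
\end{lemma}
\begin{proof}
For $j\leq k$ let $V_j$ be the union of the cells of $\calQ_j$ contained in $V$, and put $V_{k+1}:=\emptyset$.
The sets $V_j\setminus V_{j+1}$ partition $V$, and the $j$-th of them is a union of cells of $\calQ_j$.
By \eqref{eq:F} and \eqref{eq:doob},
\[
F(V)\geq\sum_{j=0}^kg_j[V_j\setminus V_{j+1}]=\sum_{j=0}^kd_j[V_j]\geq g_k[V]-\sum_{j=1}^kd_j[C_j(V)].
\]
The same holds for $P\setminus V$, and $C_j(P\setminus V)=C_j(V)$ for $j\leq k$.
The upper bound follows because $F(V)\leq F(P)-F(P\setminus V)$ and $F(P)=g_k[P]$.
\end{proof}

\section{Moment bounds for the square function}
We begin with the way in which monotonicity is used.

\begin{lemma}
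\label{lem:monotone}
Let $(\varphi_i)_{i=0}^J$ and $(\psi_i)_{i=0}^J$ be nondecreasing and $|\varphi_i-\psi_i|\leq b_i$. Then
\[
\|\varphi-\psi\|_{V^2}^2\lesssim\max_ib_i^2+\sum_{i<J}(b_i+b_{i+1})(\psi_{i+1}-\psi_i).
\]
\end{lemma}
\begin{proof}
Let $e:=\varphi-\psi$ and $\Theta(s):=s|s|$.
For $s\geq t$ we have
\[
\tfrac12(s-t)^2\leq\Theta(s)-\Theta(t)\leq(|s|+|t|)(s-t).
\]
By the first inequality $\|e\|_{\dot V^2}^2\leq2\|\Theta(e)\|_{\dot V^1}$.
The total variation of $\Theta(e)$ equals $\Theta(e_J)-\Theta(e_0)$ plus twice the sum of the downward steps.
These steps are estimated by the second inequality, since $e_i-e_{i+1}\leq\psi_{i+1}-\psi_i$.
\end{proof}

Suppose that for each $k\geq1$ we are given a chain $\calU_k$ of subsets of $B_{4^k}$, ordered by inclusion, whose members satisfy
\begin{equation}
\label{eq:chain}
|U|\gtrsim\beta_k,\qquad
|\partial_{8\cdot4^j}U|\lesssim\eta_{k-j}\beta_k\quad\text{for }1\leq j\leq k,
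\qquad\text{where }\eta_l:=4^{-\delta l}.
\end{equation}
Define the short variation
\[
S_k(x):=\Big\|\Big(\frac{F(Ux)}{|U|}-m_k(x)\Big)_{U\in\calU_k}\Big\|_{V^2}
\]
if $B_{4^k}x\subset Q_k(x)$ and $\calU_k\neq\emptyset$, and $S_k(x):=0$ otherwise.

\begin{proposition}
\label{prop:square}
For every integer $p\geq1$ we have $\sum_{x\in\Gamma}\big(\sum_kS_k(x)^2\big)^p\leq C^pp!\,\|F\|$.
\end{proposition}
\begin{proof}
Fix $1\leq j\leq k$ and write $\eta=\eta_{k-j}$.
Split $\calU_k$ into at most $2/\eta$ classes $\kappa$ according to the value of $\lfloor|U|/(\eta\beta_k)\rfloor$, and put $Z_\kappa:=\bigcup_{U\in\kappa}\partial_{8\cdot4^j}U$.
If $U'\subset U\subset U''$, then
\[
\partial_sU\subset\partial_sU'\cup\partial_sU''\cup(U''\setminus U').
\]
Taking for $U',U''$ the extreme members of $\kappa$, we obtain $|Z_\kappa|\lesssim\eta\beta_k$.
The bound on the diameters of the cells gives
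\begin{equation}
\label{eq:Z}
C_j(Ux')\subset Z_\kappa x\quad\text{for }U\in\kappa\text{ and }x'\in Q_j(x).
\end{equation}
Call the difference of two consecutive members of $\calU_k$ a \emph{shell}.
Let $Y_\kappa$ be the union of the shells for which at least one of these two members belongs to $\kappa$, and let $\pi_\kappa:=|Y_\kappa|/\beta_k+\eta$.
Each shell is used for at most two classes, so $\sum_\kappa\pi_\kappa\leq4$.
Define
\[
u_{k,j}(x):=\frac1{\beta_k}\Big(\eta\,w_j[Q_k(x)]+\sum_\kappa\pi_\kappa\max_{U\in\kappa,\ x'\in Q_j(x)}w_j[C_j(Ux')\cap Q_k(x)]\Big).
\]
The maximum over $x'$ is a smoothing of the kind used in \cite{KZK18}, and it makes $u_{k,j}$ constant on the cells of $\calQ_j$.
Every $y\in\Gamma$ lies in $Z_\kappa x$ for exactly $|Z_\kappa|$ values of $x$, and the cells of $\calQ_k$ have $O(\beta_k)$ elements.
Hence \eqref{eq:Z} implies
\begin{equation}
\label{eq:u}
u_{k,j}\lesssim\eta_{k-j},\qquad u_{k,j}[P]\lesssim\eta_{k-j}\,w_j[P]\quad\text{for }P\in\calQ_k.
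\end{equation}

We claim that
\begin{equation}
\label{eq:pointwise}
S_k(x)^2\lesssim\sum_{j=1}^k(k-j+1)^2u_{k,j}(x).
\end{equation}
Let $P:=Q_k(x)\supset B_{4^k}x$.
By \eqref{eq:doob} we can write
\[
F(Ux)-m_k(x)|U|=\sum_{j=1}^kh_j[Ux]+e(U),\qquad e(U):=F(Ux)-g_k[Ux].
\]
The norm $\|\cdot\|_{V^2}$ is submultiplicative, and the monotone sequence $1/|U|$ has norm $O(1/\beta_k)$.
So it is enough to bound the squared $V^2$ norms of these two terms by $\beta_k^2$ times the right-hand side of \eqref{eq:pointwise}.

For the first term we use the argument behind the reverse H\"older inequality in \cite[Lemma 4.2]{JRW03} and \cite[Lemma 2.1]{KZK18}.
Let $U'\subset U''$ be in $\calU_k\cup\{\emptyset\}$.
The function $h_j$ has sum zero on each cell of $\calQ_j$, so only the points of $C_j(U'x)\cup C_j(U''x)$ contribute to $h_j[(U''\setminus U')x]$.
There are $O(\eta_{k-j}\beta_k)$ such points, whence
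\[
|h_j[(U''\setminus U')x]|^2\lesssim\eta_{k-j}\beta_k\,w_j[(U''\setminus U')x].
\]
Adding this over disjoint differences and applying the Cauchy--Schwarz inequality in $j$, we get
\begin{equation}
\label{eq:additive}
\Big\|\Big(\sum_{j=1}^kh_j[Ux]\Big)_U\Big\|_{V^2}^2\lesssim\beta_k\sum_{j=1}^k(k-j+1)^2\eta_{k-j}\,w_j[P].
\end{equation}

For the second term we use Lemma~\ref{lem:monotone} with $\varphi=F(Ux)$ and $\psi=g_k[Ux]$.
By Lemma~\ref{lem:sandwich} we may take $b(U)=\sum_{j=1}^kb^j(U)$, where $b^j(U):=d_j[C_j(Ux)]$.
Since $d_j\leq1$, we have $b^j(U)^2\lesssim\eta_{k-j}\beta_kw_j[P]$.
Thus $\max_Ub(U)^2$ is also bounded by the right-hand side of \eqref{eq:additive}.
The contribution of $b^j$ to the sum in Lemma~\ref{lem:monotone} is at most
\[
2\sum_\kappa g_k[Y_\kappa x]\max_{U\in\kappa}b^j(U),
\]
where the classes are those associated to $(k,j)$.
For $R\in\calQ_j$ we have $g_k[R]\leq F(R)+(k-j)|R|\leq(k-j+1)|R|$.
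The set $Y_\kappa$ has the form $U''\setminus U'$ with $U',U''\in\calU_k$, so the cells of $\calQ_j$ that meet $Y_\kappa x$ are contained in $Y_\kappa x\cup C_j(U'x)\cup C_j(U''x)$.
Therefore $g_k[Y_\kappa x]\lesssim(k-j+1)\pi_\kappa\beta_k$, and \eqref{eq:pointwise} follows.

Finally, fix $l\geq0$ and put $v_j:=u_{j+l,j}$ for $j\geq1$.
Let $Q\in\calQ_k$.
In the sum $\sum_{j\leq k}v_j[Q]$ we apply the first estimate in \eqref{eq:u} to the at most $l$ terms with $j+l>k$, and the second estimate together with \eqref{eq:carleson} to the others.
This gives
\[
\sum_{j\leq k}v_j[Q]\lesssim(l+1)\eta_l|Q|,\qquad\text{and similarly}\quad\sum_jv_j[\Gamma]\lesssim\eta_l\|F\|.
\]
By \eqref{eq:pointwise} and Lemma~\ref{lem:energy},
\[
\Big\|\sum_kS_k^2\Big\|_{\ell^p(\Gamma)}\lesssim\sum_{l\geq0}(l+1)^3\eta_l\,(p!\,\|F\|)^{1/p}\lesssim(p!\,\|F\|)^{1/p}
\]
with constants independent of $p$.
\end{proof}

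\section{The jump inequality in the bounded case}
\begin{proposition}
\label{prop:jump}
For every $\varepsilon>0$ and every integer $p\geq1$
\[
\sum_{x\in\Gamma}\Big(\varepsilon^2N_\varepsilon\big((F(U_nx)/|U_n|)_n\big)\Big)^p\leq C^pp!\,\|F\|.
\]
\end{proposition}
\begin{proof}
Say that $n$ has \emph{scale} $k$ if $4^{k-1}\leq\rho_n<4^k$.
By \eqref{eq:regular} and Lemma~\ref{lem:balls}, the chains
\[
\{U_n:n\text{ has scale }k\}\qquad\text{and}\qquad\{B_{4^{k-1}},B_{4^k}\}
\]
both satisfy \eqref{eq:chain}, possibly with a smaller $\delta$.
(For $k-j\leq2$ the boundary estimate follows from doubling.)
Fix $x$, and let $\sigma_k$ be the sum of the numbers $S_k(x)$ over these two chains and all $\alpha$.

For each $k\geq1$ choose $\alpha(k)$ with $B_{4^k}x\subset Q_k^{\alpha(k)}(x)$, and put $z_k:=m_k^{\alpha(k)}(x)$ and $b_n:=F(U_nx)/|U_n|$.
The first chain shows that $b_n-z_k$, restricted to the indices of scale $k$, has $V^2$ norm at most $\sigma_k$.
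The ball $B_{4^k}$ belongs to the second chain at the scales $k$ and $k+1$, so
\[
|z_{k+1}-z_k|\leq\sigma_k+\sigma_{k+1}.
\]
Let $\theta:=\varepsilon/(4\nu+2)$.
In view of Lemma~\ref{lem:dyadic-jump} and Proposition~\ref{prop:square}, it remains to prove
\[
N_\varepsilon(b)\leq3\theta^{-2}\sum_k\sigma_k^2+\sum_{\alpha=1}^\nu N_\theta\big((m^\alpha_k(x))_k\big).
\]

Consider a sequence of $\varepsilon$-jumps of $b$.
At most $\varepsilon^{-2}\sum_k\sigma_k^2$ of them have both ends at the same scale.
Each of the others joins two scales $k<l$, and the intervals $[k,l]$ have disjoint interiors.
At most $2\theta^{-2}\sum_k\sigma_k^2$ of these intervals contain an index $i$ with $\sigma_i>\theta$.

On any remaining interval the sequence $z$ has steps of size at most $2\theta$, and $|z_l-z_k|>\varepsilon-2\theta=4\nu\theta$.
Every number between $z_k$ and $z_l$ is within $\theta$ of some $z_i$ with $i\in[k,l]$.
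Hence there are $\nu+1$ indices in $[k,l]$ at which the values of $z$ are mutually at least $2\theta$ apart.
Two of them have the same $\alpha(i)$, and so they form a $\theta$-jump of one of the sequences $m^\alpha(x)$ inside $[k,l]$.
\end{proof}

We pass to $\Omega$ by Calder\'on's transference argument.

\begin{corollary}
\label{cor:bounded}
Let $(f_n)$ be superadditive with $a_n\leq1$.
Then part~\ref{super:exp} of Theorem~\ref{thm:super} holds, and
\begin{equation}
\label{eq:moments}
\int\calV(a)^s\lesssim_s\gamma\quad\text{for }3\leq s<\infty.
\end{equation}
\end{corollary}
\begin{proof}
Let $F_\omega(V)$ be the maximum of $\sum_if_{n_i}(T_{g_i}\omega)$ over all packings of $V$.
This set function satisfies \eqref{eq:F}, and $F_\omega(U_nx)=f_n(T_x\omega)$ by \eqref{eq:super}.
Apply Proposition~\ref{prop:jump} to $F(V):=F_\omega(V\cap U_N)$, for which $\|F\|=f_N(\omega)$.
Fix $n_0$ and let $W:=U_N\setminus\partial_{\rho_{n_0}}U_N$.
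For $x\in W$ and $n\leq n_0$ we have $U_nx\subset U_N$.
Integration in $\omega$ therefore gives
\[
|W|\int\big(\varepsilon^2N_\varepsilon((a_n)_{n\leq n_0})\big)^p\leq C^pp!\,\gamma|U_N|.
\]
By \eqref{eq:regular}, $|W|/|U_N|\to1$ as $N\to\infty$.
Letting also $n_0\to\infty$, we arrive at
\begin{equation}
\label{eq:jump-moments}
\int(\varepsilon^2N_\varepsilon(a))^p\leq C^pp!\,\gamma,\qquad p=1,2,\dots.
\end{equation}
Since $\gamma\leq1$, this implies both assertions for jumps.

The $r$-variation decreases in $r$, so we may suppose that $r\leq3$.
Sorting the increments by size, we get
\[
(r-2)\|a\|_{\dot V^r}^r\leq4\sum_{i\geq0}(r-2)2^{-i(r-2)}\cdot2^{-2(i+1)}N_{2^{-i-1}}(a).
\]
The weights $(r-2)2^{-i(r-2)}$ have bounded sum.
Thus the left-hand side, call it $X$, also satisfies the moment bounds \eqref{eq:jump-moments}.
Both assertions follow, because $\calV(a)^r\leq X$ and $\calV(a)^2\leq1+X$.
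\end{proof}

\section{Weak and strong type bounds}
First we need the maximal inequality, which on $\Z^d$ is due to Akcoglu and Krengel.

\begin{lemma}[{cf.\ \cite{AK81}}]
\label{lem:maximal}
For every superadditive sequence, $\mu\{M>\lambda\}\lesssim\gamma/\lambda$.
\end{lemma}
\begin{proof}
We may restrict the supremum defining $M$ to $n\leq n_0$.
Let $Y_\omega$ be the set of $y\in U_N\setminus\partial_{2\rho_{n_0}}U_N$ with $M(T_y\omega)>\lambda$.
Each such $y$ lies in a translate $U_ng\subset B_{2\rho_n}y\subset U_N$ with $f_n(T_g\omega)>\lambda|U_n|$.
The Vitali covering lemma, applied to the balls $B_{2\rho_n}y$, selects from these translates a packing of $U_N$ with $\gtrsim|Y_\omega|$ points.
By \eqref{eq:super} we have $\lambda|Y_\omega|\lesssim f_N(\omega)$.
Integrate and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}, parts~\ref{super:weak} and~\ref{super:strong}]
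For $l\in\Z$ let
\[
P_l:=\mu\{M>2^l\},\qquad\chi_l(t):=\min(\max(t-2^l,0),2^l).
\]
Let $f^l_n(\omega)$ be the maximum of
\[
\sum_i\min\big(f_{n_i}(T_{g_i}\omega),\,2^{l+1}|U_{n_i}|\big)
\]
over those packings of $U_n$ for which $a_{n_i}(T_{g_i}\omega)>2^l$ for all $i$.
Packings of disjoint sets can be joined, so $(f^l_n)_n$ is superadditive.
Its averages satisfy $a^l_n\leq\min(a_n,2^{l+1})$, with equality where $a_n>2^l$.
In particular $\chi_l(a_n)=\chi_l(a^l_n)$.
Every point $y$ covered by one of the packings in question has $M(T_y\omega)>2^l$, whence $\int a^l_n\leq2^{l+1}P_l$.
Since $\chi_l$ is $1$-Lipschitz, \eqref{eq:moments} applied to $2^{-l-1}f^l_n$ gives
\[
\|\calV(\chi_l(a))\|_s\lesssim_s2^lP_l^{1/s},\qquad3\leq s<\infty.
\]

Now $\min(a_n,2^L)=\sum_{l<L}\chi_l(a_n)$.
Choose $t_l=c\,2^{-(L-l)/4}$ with $\sum_{l<L}t_l=1$.
We use the triangle inequality for the variation, and the inequality $N_\varepsilon(\sum_lb^l)\leq\sum_lN_{t_l\varepsilon}(b^l)$ for the jumps.
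In both cases
\[
\|\calV(\min(a,2^L))\|_s\lesssim_s\sum_{l<L}t_l^{-1}2^lP_l^{1/s}\lesssim2^L\sum_{l<L}2^{-3(L-l)/4}P_l^{1/s}.
\]
The truncation has no effect where $M\leq2^L$.
Hence, by the inequalities of Chebyshev and H\"older,
\[
\mu\{\calV(a)>2^L\}\lesssim_s\sum_{l\leq L}2^{-s(L-l)/2}P_l.
\]
Taking $s=3$ and using Lemma~\ref{lem:maximal} yields part~\ref{super:weak}.
For part~\ref{super:strong} take $s=2p+3$, multiply by $2^{Lp}$, and sum over $L\in\Z$.
\end{proof}

\section{The information function}
We compare $I_n$ with the length of a code that first describes a partition of $U_n$ and then the words on its pieces.
The lower bound for this length is an instance of Barron's lemma \cite{Bar85}, according to which no code is likely to be much shorter than the information.

\begin{proof}[Proof of Theorem~\ref{thm:smb}]
For $n\geq1$ let $\mu_n$ be the distribution of the word $(\xi\circ T_u)_{u\in U_n}$.
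Let $\mu_0$ be the distribution of $\xi$ in the proof of \eqref{eq:smb:weak} and \eqref{eq:smb:strong}, and the uniform distribution on the alphabet in the proof of \eqref{eq:smb:exp}.
Put
\[
\ell_0:=\log2,\qquad\ell_n:=\log(2n(n+1)|U_n|)\quad(n\geq1),
\]
so that $\sum_{n\geq0}|U_n|e^{-\ell_n}=1$, and define
\[
c_n:=\ell_n-\log\mu_n\big((\xi\circ T_u)_{u\in U_n}\big),\qquad n\geq0.
\]
A \emph{tiling} of a finite set $V$ is a set of pairs $(n_i,g_i)$ with $n_i\geq0$ such that the sets $U_{n_i}g_i$ partition $V$.
Let $J_n$ be the minimum of $\sum_ic_{n_i}\circ T_{g_i}$ over the tilings of $U_n$.

Given a packing of $U_n$, we can tile each of its members optimally and the rest of $U_n$ by singletons.
It follows that
\[
f_n:=\sum_{u\in U_n}c_0\circ T_u-J_n
\]
is superadditive.
So $J_n$ is the difference of two superadditive sequences, both dominated by the ergodic sums of $c_0$.
Their time constants are at most $\|c_0\|_1$ and their averages are at most $\|c_0\|_\infty$.
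By Lemma~\ref{lem:maximal} for ergodic sums and Marcinkiewicz interpolation, their maximal functions have $L^p$ norm $\lesssim_p\|c_0\|_p$ for $1<p<\infty$.
Since $c_0=I_0+\log2$ in the first case and $c_0=\log(2q)$ in the second, Theorem~\ref{thm:super} gives all three estimates with $J_n/|U_n|$ in place of $\iota_n$.
It remains to prove them for
\[
R_n:=(I_n-J_n)/|U_n|.
\]

The tiling with one piece shows that $J_n\leq I_n+\ell_n$.
For the other direction we observe that
\[
\sum_{\text{tilings of }V}\ \prod_ie^{-\ell_{n_i}}\leq1.
\]
This follows by induction on $|V|$ upon removing the piece that covers a fixed point of $V$, because that point lies in $U_ng$ for exactly $|U_n|$ values of $g$.
For each tiling of $U_n$, the product of the measures $\mu_{n_i}$ is a probability distribution $\mu'$ on the words indexed by $U_n$.
The quotient $\mu'/\mu_n$ has expectation at most $1$ under $\mu_n$.
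Summing over the tilings, we obtain $\int e^{I_n-J_n}\leq1$.
Consequently
\begin{equation}
\label{eq:remainder}
\mu\{|I_n-J_n|>\ell_n+t\}\leq e^{-t},\qquad t\geq0.
\end{equation}

We have $|U_n|\geq n$ and $\ell_n\lesssim\log(2|U_n|)$, so \eqref{eq:remainder} implies $\|R_n\|_p\lesssim_p\log(2n)/n$.
Also $\calV(R)\leq2(\sum_nR_n^2)^{1/2}$.
By Minkowski's inequality $\|\calV(R)\|_p\lesssim_p1$ for $2\leq p<\infty$, and hence for all finite $p$.
This proves \eqref{eq:smb:weak} and \eqref{eq:smb:strong}.

In \eqref{eq:smb:exp} we may assume that $k\varepsilon^2$ exceeds a large constant.
If $N_\varepsilon(R)\geq k$, then $|R_n|>\varepsilon/2$ for at least $k/2$ indices $n$, and in particular for some $n\geq k/2$.
For such $n$ we have $\ell_n\leq C|U_n|^{1/2}\leq\varepsilon|U_n|/4$.
By \eqref{eq:remainder} and $1/\varepsilon\leq k\varepsilon$,
\[
\mu\{N_\varepsilon(R)\geq k\}\leq\sum_{n\geq k/2}e^{-\varepsilon n/4}\lesssim(1+k\varepsilon)e^{-k\varepsilon/8}\lesssim e^{-k\varepsilon/16}.
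\]
This suffices, since $\varepsilon\gtrsim\varepsilon^2/(\log q)^2$ for $\varepsilon\leq\log q$.
\end{proof}

\appendix
\section{Sharpness}
\label{sec:sharp}
Let $\Gamma=\Z$ and $U_n=[0,n)\cap\Z$.
We use the familiar fact that ergodic averages at widely separated scales can imitate a martingale.

\begin{proposition}
Let $1/\varepsilon\geq4$ be an even integer and let $k\geq1$.
There are a measure-preserving system, an indicator function with ergodic averages $a_n$, and a map $\xi$ with three values such that each of the events $\{N_{\varepsilon/2}(a)\geq k\}$ and $\{N_{\varepsilon/2}(\iota)\geq k\}$ has probability at least $\frac12\cos^k(\pi\varepsilon)\geq\frac12e^{-Ck\varepsilon^2}$.
\end{proposition}
\begin{proof}
Let $L$ be a large even square.
Let $\omega\in\Z/L^{k+1}\Z$ be uniformly distributed, with base $L$ digits $\omega_0,\dots,\omega_k$, and let $T\omega=\omega+1$.
For $1\leq i\leq k$ put $\zeta_i:=1$ if $\omega_{k+1-i}\geq L/2$ and $\zeta_i:=-1$ otherwise.
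Let $(W_i)_{i=0}^k$ be the walk with steps $\varepsilon\zeta_i$ that starts at $1/2$ and is absorbed at $0$ and $1$.
The expectation of $\sin(\pi W_k)$ is $\cos^k(\pi\varepsilon)$, so with at least this probability the walk is never absorbed.

Let $f$ be the indicator function of $\{\omega_0<LW_k\}$ and let $n_i:=L^{k+1-i}\sqrt L$.
An orbit segment of length $n_i$ visits all residues modulo $L^{k+1-i}$ equally often.
Outside an event of probability $O(L^{-1/2})$, the signs $\zeta_1,\dots,\zeta_i$ are constant on this segment, and then $a_{n_i}=W_i+O(1/L)$ by the martingale property.

Take the product with a sequence of independent fair bits.
Let $\xi$ show the current bit if $f=1$ and a blank if $f=0$.
Then $0\leq I_n-na_n\log2\leq(k+1)\log L$.
As $L\to\infty$, both $a_{n_i}-W_i$ and $\iota_{n_i}-W_i\log2$ therefore tend to zero in probability for $0\leq i\leq k$.
The claim follows because $\log2>1/2$.
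\end{proof}

For $k=\varepsilon^{-2}\to\infty$ the walk $W$ converges in distribution to a stopped Brownian motion, whose $2$-variation is almost surely infinite.
The $2$-variation is lower semicontinuous under uniform convergence.
So in these examples, with $L$ large, $\|a\|_{\dot V^2}$ and $\|\iota\|_{\dot V^2}$ are unbounded in probability.

\section{Boundaries of balls}
The following estimate is known, see e.g.\ \cite{Tes07}. We include the short argument.

\begin{lemma}
\label{lem:balls}
The sequence $(B_n)_{n\geq1}$ is regular, with $\rho_n=n$.
\end{lemma}
\begin{proof}
Fix $n$ and let $t(s):=|B_n\setminus B_{n-s}|$.
For an integer $1\leq s\leq n/3$ choose a maximal set of points $y$ of word length $n-2s$ with mutual distances greater than $2(s-1)$.
The balls $B_{s-1}y$ are disjoint and lie in $B_{n-s}\setminus B_{n-3s}$, while the balls $B_{4s}y$ cover $B_n\setminus B_{n-s}$.
By doubling $t(s)\leq C(t(3s)-t(s))$, that is, $t(s)\leq\frac C{C+1}t(3s)$.
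Iteration gives $t(s)\lesssim(s/n)^\delta|B_n|$ for some $\delta>0$ and all integers $s\geq1$.
It remains to note that $\partial_sB_n\subset B_{n+2s}\setminus B_{n-2s}$.
\end{proof}

\begin{thebibliography}{JKRW98}
\bibitem[AK81]{AK81} M. A. Akcoglu and U. Krengel, \emph{Ergodic theorems for superadditive processes}, J. Reine Angew. Math. 323 (1981), 53--67.
\bibitem[Bar85]{Bar85} A. R. Barron, \emph{Logically smooth density estimation}, Ph.D. thesis, Stanford University, 1985.
\bibitem[Bas72]{Bas72} H. Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. (3) 25 (1972), 603--614.
\bibitem[Bou89]{Bou89} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989), 5--45.
\bibitem[Gar73]{Gar73} A. M. Garsia, \emph{Martingale inequalities: seminar notes on recent progress}, W. A. Benjamin, 1973.
\bibitem[Gro81]{Gro81} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--78.
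\bibitem[Hoc09]{Hoc09} M. Hochman, \emph{Upcrossing inequalities for stationary sequences and applications}, Ann. Probab. 37 (2009), 2135--2149.
\bibitem[HL21]{HL21} G. Hong and W. Liu, \emph{Quantitative ergodic theorems for actions of groups of polynomial growth}, arXiv:2104.02635.
\bibitem[HK12]{HK12} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012), 1--33.
\bibitem[JKRW98]{JKRW98} R. L. Jones, R. Kaufman, J. M. Rosenblatt, and M. Wierdl, \emph{Oscillation in ergodic theory}, Ergodic Theory Dynam. Systems 18 (1998), 889--935.
\bibitem[JRW03]{JRW03} R. L. Jones, J. M. Rosenblatt, and M. Wierdl, \emph{Oscillation in ergodic theory: higher dimensional results}, Israel J. Math. 135 (2003), 1--27.
\bibitem[Kin68]{Kin68} J. F. C. Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B 30 (1968), 499--510.
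\bibitem[KZK18]{KZK18} B. Krause and P. Zorin-Kranich, \emph{Weighted and vector-valued variational estimates for ergodic averages}, Ergodic Theory Dynam. Systems 38 (2018), 244--256.
\bibitem[Kra85]{Kra85} M. Krawczak, \emph{On upcrossing inequalities for subadditive superstationary processes}, Studia Math. 81 (1985).
\bibitem[L\'ep76]{Lep76} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrscheinlichkeitstheorie verw. Gebiete 36 (1976), 295--316.
\bibitem[Mor16]{Mor16} N. Moriakov, \emph{Hochman's upcrossing theorem for groups of polynomial growth}, arXiv:1612.05334.
\bibitem[OW83]{OW83} D. Ornstein and B. Weiss, \emph{The Shannon--McMillan--Breiman theorem for a class of amenable groups}, Israel J. Math. 44 (1983), 53--60.
\bibitem[Tes07]{Tes07} R. Tessera, \emph{Volume of spheres in doubling metric measured spaces and in groups of polynomial growth}, Bull. Soc. Math. France 135 (2007), 47--64.
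\end{thebibliography}
\end{document}
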